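\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[final]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\nub}{nub}

\begin{document}

\title{Entropy of Endomorphisms of\\ Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a continuous endomorphism of an arbitrary locally compact group has a largest closed subgroup on which it is topologically mixing, that this subgroup is compact, and that it carries all the entropy. For Lie groups this gives the formulas of Caldas and Patr\~ao. The same statement holds for commuting endomorphisms, and for actions by automorphisms of every countable amenable or sofic group which is not locally finite. It fails for every countably infinite locally finite group. We also determine the measures of maximal entropy of an endomorphism of finite entropy of a second countable group, and the entropy of maps of locally compact principal bundles.
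\end{abstract}

\section{Introduction}

In \cite{cp:lie}, Caldas and Patr\~ao study the topological entropy $h(\phi)$ of an endomorphism $\phi$ of a Lie group $G$. This is the entropy which satisfies the variational principle $h(\phi)=\sup_\mu h_\mu(\phi)$, and on a non-compact group it can be smaller than the entropy computed by Bowen in \cite{bowen}. They prove that $h(\phi)=h(\phi|_{T(G)})$, where $T(G)$ is the maximal central torus, for surjective endomorphisms of connected nilpotent and semi-simple groups and of a wide class of reductive groups. Surjectivity was removed in \cite{cp:variational}. Patr\~ao \cite{patrao} then treated all Lie groups, showing that $h(\phi)=h(\phi|_{T(G_\phi)})$, where $G_\phi$ is the largest connected subgroup mapped onto itself by $\phi$. To our knowledge, this is the most general formula of its kind so far.

Outside Lie groups, the center is the wrong place to look. If $A$ is a non-abelian finite simple group, then $A^{\Z}$ has trivial center, while the shift on it has entropy $\log|A|$. One can still ask whether some compact subgroup always carries the entropy. In this paper we show that it does. For any continuous endomorphism $\phi$ of any locally compact group $G$, there is a largest closed invariant subgroup $M(\phi)$ on which $\phi$ is topologically mixing. We call it the \emph{mixing component}. Our main result (Theorems \ref{th:compact} and \ref{th:main}) is that
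\begin{equation}\label{eq:main}
M(\phi)\ \text{is compact}
\qquad\text{and}\qquad
h(\phi)=h\left(\phi|_{M(\phi)}\right).
\end{equation}
The endomorphism need not be injective, surjective or proper, and the group need not be connected or metrizable.

It is then natural to ask for which acting groups \eqref{eq:main} holds. We answer this for all countably infinite sofic groups, and in particular for the amenable ones: \eqref{eq:main} holds for all actions of $\Gamma$ by automorphisms of second countable locally compact groups if and only if $\Gamma$ is not locally finite (Theorems \ref{th:main}, \ref{th:sofic} and \ref{th:counter}). Thus it holds even for infinite finitely generated torsion groups such as Grigorchuk's. On the other hand, every countably infinite locally finite group has an action of infinite entropy with no non-trivial compact invariant subgroup.

The proof has two parts. The compactness of $M(\phi)$ is a variant of Halmos' question of whether a locally compact group with an ergodic automorphism must be compact. That question was settled by Aoki \cite{aoki}, after work of several authors on the connected case (see Section 3.3 of \cite{dani}), and a proof based on tidy subgroups is given in \cite{previts-wu}. Those results concern a single automorphism. Under the stronger hypothesis of mixing, we give an elementary argument which needs neither invertibility nor an element of infinite order.

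For the second part we use the product of a measure with itself over the Pinsker $\sigma$-algebra. In \cite{cp:lie}, following \cite{bgkm}, this product serves to find a Li-Yorke pair. Here we push it forward by $(x,y)\mapsto x^{-1}y$, and show that the resulting measure lives on $M(\phi)$ and has lost no entropy. Comparing entropies through convolutions goes back to Berg \cite{berg}. The closest relatives of $M(\phi)$ are the IE group of Chung and Li \cite{chung-li}, which carries the entropy of an action of an amenable group on a compact metrizable group, and the nub of Willis \cite{willis:nub,willis:endo}. The relation between the nub and Bowen's entropy was determined by Giordano Bruno and Virili \cite{gbv}.

The sections follow the classes of groups involved. After the preliminaries, Sections \ref{sec:td} and \ref{sec:lie} deal with mixing actions on totally disconnected groups and on Lie groups. Section \ref{sec:lc} combines them, proves \eqref{eq:main} and draws its consequences for a single endomorphism. Section \ref{sec:sofic} treats sofic groups, and Section \ref{sec:lf} constructs the counterexamples for locally finite groups. In Section \ref{sec:bundles}, we settle a question raised in \cite{cp:lie} and \cite{patrao} about Bowen's formula for principal bundles.

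\section{Preliminaries}

Topological groups are Hausdorff, endomorphisms are continuous, and an \emph{invariant measure} on a locally compact space is an invariant Radon probability measure. Throughout, $S$ is an infinite submonoid of a countable group $\Gamma$, and $\phi=(\phi_s)_{s\in S}$ is a left action of $S$ by endomorphisms of a locally compact group $G$. A single endomorphism is the case $S=\N$, $\Gamma=\Z$. A set $Z$ is \emph{invariant} if $\phi_s(Z)\subset Z$ for all $s$. The monoid $S$ is \emph{locally finite} if its finitely generated submonoids are finite, in which case it is a group. ``For almost all $s$'' means for all but finitely many $s$.

We call $S$ \emph{amenable} if $\Gamma$ is amenable and $\Gamma=SS^{-1}$. This includes $\N$, $\N^d$ and all countably infinite amenable groups. In this case, by induction on its size, every finite $F\subset\Gamma$ has a translate $Ft\subset S$ with $t\in S$. So we can fix a left F{\o}lner sequence $(F_n)$ of $\Gamma$ contained in $S$. For an action $T$ of $S$ by continuous maps of a locally compact space $X$, we put
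\[
h_\mu(T)=\sup_\alpha\lim_{n\to\infty}\frac{1}{|F_n|}H_\mu\Big(\bigvee_{s\in F_n}T_s^{-1}\alpha\Big),
\qquad
h(T)=\sup_\mu h_\mu(T),
\]
where $\alpha$ runs over the finite Borel partitions and $\mu$ over the invariant measures. When $S=\N$ and $X$ is second countable, $h(T)$ is the topological entropy of \cite{cp:lie,patrao}, by the variational principle of \cite{cp:variational}. Invariant measures can be lifted through proper equivariant surjections: take any lift, average it over $F_n$ and pass to a limit point. Hence such maps do not increase $h$.

When $X$ is second countable, an invariant measure $\mu$ has a \emph{natural extension} $(\Omega,P,\xi)$. Here $\Omega=X^\Gamma$, with $(\gamma\omega)(g)=\omega(g\gamma)$, and $\xi(\omega)=\omega(1)$. The marginal of $P$ on a finite set $F$ is the image of $\mu$ under $x\mapsto(T_{gt}x)_{g\in F}$, for any $t\in S$ with $Ft\subset S$. It does not depend on $t$, because $\mu$ is invariant and any two elements of $S$ have a common right multiple. The measure $P$ is $\Gamma$-invariant, and $\xi$ has law $\mu$ and is \emph{equivariant}, that is, $\xi\circ s=T_s\circ\xi$ almost everywhere for $s\in S$.

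Let now the amenable group $\Gamma$ act on any standard probability space $(\Omega,P)$, preserving $P$, and let $\cF$ be an invariant $\sigma$-algebra. Denote by $h(\cF)$ the entropy of the corresponding factor. For a measurable map $\xi$ from $\Omega$ to a standard Borel space, put
\[
h(\xi\,|\,\cF)=\sup_\alpha\lim_{n\to\infty}\frac{1}{|F_n|}H\Big(\bigvee_{\gamma\in F_n}\gamma^{-1}\alpha\ \Big|\ \cF\Big),
\]
where $\alpha$ runs over the finite $\sigma(\xi)$-measurable partitions. We write $h(\xi)$ when $\cF$ is trivial. If $\xi$ is equivariant with law $\mu$, then $h(\xi)=h_\mu(T)$. The following is the Abramov-Rokhlin formula (see \cite{ward-zhang} and Chapter 9 of \cite{kl:book}).

\begin{proposition}\label{pr:ar}
The factor generated by $\xi$ and $\cF$ has entropy $h(\cF)+h(\xi\,|\,\cF)$.
\end{proposition}

The \emph{product over $\cF$} is the $\Gamma$-invariant measure $\lambda$ on $\Omega\times\Omega$ given by
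\[
\lambda(A\times B)=\int E(1_A|\cF)\,E(1_B|\cF)\,dP .
\]
We write $\xi_1(\omega,\omega')=\xi(\omega)$ and $\xi_2(\omega,\omega')=\xi(\omega')$. On any product space, $\cF_1$ denotes the $\sigma$-algebra of the first coordinate.

\begin{lemma}\label{le:entropy}
\begin{enumerate}
\item[(a)] If $\eta$ is measurable with respect to $\sigma(\xi)\vee\cF$, then $h(\eta\,|\,\cF)\le h(\xi\,|\,\cF)$.
\item[(b)] For the product over $\cF$, we have $h(\xi_2\,|\,\cF_1)=h(\xi\,|\,\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\varepsilon>0$ and a finite $\sigma(\eta)$-measurable partition $\alpha$, the martingale theorem gives a finite $\sigma(\xi)$-measurable partition $\beta$ with $H(\alpha\,|\,\beta\vee\cF)<\varepsilon$. The conditional entropy of $\bigvee_{F_n}\gamma^{-1}\alpha$ given $\cF$ then exceeds that of $\bigvee_{F_n}\gamma^{-1}\beta$ by at most $\varepsilon|F_n|$. This proves (a). Item (b) holds because $E(1_{\Omega\times B}|\cF_1)(\omega,\omega')=E(1_B|\cF)(\omega)$.
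\end{proof}

A measure preserving action of a countably infinite group $\Gamma$ is \emph{mixing relative to $\cF$} if, for all bounded measurable $f$ and $g$,
\[
E\big(f\cdot(g\circ\gamma)\,|\,\cF\big)-E(f|\cF)\cdot\big(E(g|\cF)\circ\gamma\big)\longrightarrow0
\quad\text{in }L^2,\text{ as }\gamma\to\infty .
\]
The next result is classical for $\Z$, and goes back to Rudolph and Weiss \cite{rudolph-weiss} for amenable groups. It is stated with no freeness or ergodicity assumption in Corollary 1.3 of \cite{hayes}.

\begin{proposition}\label{pr:pinsker}
A measure preserving action of a countably infinite amenable group on a standard probability space is mixing relative to its Pinsker $\sigma$-algebra $\cP$, the largest invariant $\sigma$-algebra with $h(\cP)=0$.
\end{proposition}

We need one consequence of the Gleason-Yamabe theorem (see Chapter IV of \cite{mz}).

\begin{proposition}\label{pr:yamabe}
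Let $G_0$ be the identity component of a locally compact group $G$. If $G/G_0$ is compact, then $G$ has a largest compact normal subgroup $C$, and $G/C$ is a Lie group.
\end{proposition}

We finish by constructing the mixing component. Amenability plays no role in this, nor in Sections \ref{sec:td}, \ref{sec:lie} and \ref{sub:compact}.

\begin{definition}
An invariant set $Z\subset G$ is \emph{mixing} if, for all non-empty relatively open $U,V\subset Z$, we have $\phi_s(U)\cap V\neq\emptyset$ for almost all $s$. It is \emph{linked to the identity} if $1\in Z$ and the same condition holds whenever one of $U$ and $V$ contains $1$. We say that $\phi$ is mixing if $G$ is.
\end{definition}

Notice that the image of a mixing set under a continuous equivariant map is mixing.

\begin{proposition}\label{pr:component}
There is a largest mixing closed subgroup $M(\phi)$ of $G$. It contains every set which is linked to the identity.
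\end{proposition}

\begin{proof}
Let $M$ be the closed subgroup generated by all the sets linked to the identity. It is invariant and contains every mixing subgroup, so it is enough to show that it is mixing. Let $R$ be the set of pairs $(g,g')\in M\times M$ each of whose neighborhoods in $M\times M$ meets the graph of $\phi_s|_M$ for almost all $s$. Then $R$ is closed, and it is a subgroup because the graphs are subgroups. If $Z$ is linked to the identity, then $R$ contains $Z\times\{1\}$ and $\{1\}\times Z$. Hence $R=M\times M$, which says that $M$ is mixing.
\end{proof}

\section{The Totally Disconnected Case}\label{sec:td}

In this section $G$ is totally disconnected, so it has a compact open subgroup $U$ by van Dantzig's theorem. The computation in the first lemma is the usual one behind Cayley-Abels graphs.

\begin{lemma}\label{le:elliptic}
If $\phi$ is mixing, then every compact set $Q\subset G$ is contained in a compact open subgroup.
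\end{lemma}

\begin{proof}
Enlarging $Q$, we may assume that $U\subset Q=Q^{-1}=UQU$. Then $Q$ is a finite union of cosets $gU$. By mixing, there is $s$ such that the compact subgroup $K=\phi_s(U)$ meets all of them. So $Q=EU$ for some $E\subset K$. Since $UQ=Q$, induction gives $Q^n=E^nU\subset KU$. The subgroup $\bigcup_nQ^n$ is open, hence closed, and it lies in the compact set $KU$.
\end{proof}

\begin{proposition}\label{pr:td}
If $S$ is not locally finite and $\phi$ is a mixing action on a totally disconnected locally compact group $G$, then $G$ is compact.
\end{proposition}

\begin{proof}
Let $E\subset S$ be a finite set generating an infinite submonoid $S'$. The subgroup
\[
U'=U\cap\bigcap_{t\in E}\phi_t^{-1}(U)
\]
is open, so it has finite index in $U$. By mixing, there is a finite set $F\subset S$, with $1\in F$, such that $\phi_s^{-1}(U)$ meets every coset $gU'\subset U$ when $s\notin F$. That is,
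\begin{equation}\label{eq:factor}
U\subset\phi_s^{-1}(U)\,U'\qquad\text{for }s\notin F .
\end{equation}
By Lemma \ref{le:elliptic}, there is a compact open subgroup $W$ containing $\phi_s(U)$ for all $s\in F$. In particular $U\subset W$.

We show that $\phi_s(U)\subset W$ for all $s\in S'$, by induction on the length of $s$ as a word in $E$. For $s\in F$ there is nothing to prove. Otherwise, write $s=s't$ with $t\in E$ and $s'$ shorter than $s$. By \eqref{eq:factor},
\[
\phi_s(U)\subset U\,\phi_{s'}\big(\phi_t(U')\big)\subset U\,\phi_{s'}(U)\subset W .
\]
Thus $\phi_s(U)$ misses the open set $G\setminus W$ for infinitely many $s$. Since $\phi$ is mixing, $G=W$.
\end{proof}

\section{The Lie Case}\label{sec:lie}

We first consider a single endomorphism, and observe that a mixing one has no linear factors.

\begin{lemma}\label{le:linear}
Let $\phi$ be a mixing endomorphism of a Lie group $H$. Then $H$ is connected. If $A$ is a linear map of a finite dimensional real vector space $V$, and $f:H\to V$ is continuous with $f\circ\phi=A\circ f$, then $f$ is constant.
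\end{lemma}

\begin{proof}
The identity component is open, closed and invariant, so it equals $H$. In particular $H$ is second countable. By Baire's theorem, there is $z\in H$ whose orbit visits each non-empty open set infinitely often. Put $v=f(z)-f(1)$. Since $A$ fixes $f(1)$, there are $n_k,m_k\to\infty$ with $A^{n_k}v\to v$ and $A^{m_k}v\to0$.

Suppose that $v\ne0$, and let $B$ be the restriction of $A$ to the span of the vectors $A^nv$, $n\geq0$. Then $B^{n_k}\to I$ and $B^{m_k}\to0$. The first limit gives $|\det B|=1$, which contradicts the second. So $v=0$, and $f=f(1)$ on the dense orbit of $z$.
\end{proof}

\begin{proposition}\label{pr:torus}
Let $\phi$ be an endomorphism of a Lie group $G$ of dimension $d$. Then $M(\phi)$ is a torus, and it is a central subgroup of $G_\phi=\phi^d(G_0)$.
\end{proposition}

\begin{proof}
Let $\phi'$ be the differential of $\phi$ at the identity. The Lie algebra of $G$ splits as $\fg=\fk\oplus\fg_\phi$, where $\fk$ is the kernel and $\fg_\phi$ is the image of $(\phi')^d$. These are the Lie algebras of the normal subgroup $\ker\phi^d$ and of $G_\phi$. On $\fg/\fk$, the map $\phi'$ induces an invertible map $B$, and $\Ad(g)$ induces a map $f(g)$. We have $f(\phi(g))=Bf(g)B^{-1}$. By Lemma \ref{le:linear},
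\begin{equation}\label{eq:ad}
\Ad(g)\text{ acts trivially on }\fg/\fk,\quad\text{for all }g\in M(\phi).
\end{equation}

Suppose first that $G=M(\phi)$. By \eqref{eq:ad}, $\fg_\phi\simeq\fg/\fk$ is abelian. Hence $\phi^d(G)$ is abelian, and it is dense by mixing. So $G$ is a connected abelian Lie group and $G/T(G)$ is a vector space, on which $\phi$ induces a linear map. Applying Lemma \ref{le:linear} to the projection, we get $G=T(G)$.

In general, this shows that $M(\phi)$ is a torus. Its image under $\phi$ is compact and dense in it, so $M(\phi)=\phi^d(M(\phi))\subset G_\phi$. Therefore $\Ad(M(\phi))$ preserves $\fg_\phi$, and acts trivially on it by \eqref{eq:ad}.
\end{proof}

\begin{corollary}\label{co:lie}
If $S$ is not locally finite and $\phi$ is a mixing action of $S$ on a Lie group $G$, then $G$ is a torus.
\end{corollary}

\begin{proof}
If some $s\in S$ has infinite order, then $\phi_s$ is a mixing endomorphism and Proposition \ref{pr:torus} applies. Otherwise, $S$ is a torsion group with an infinite finitely generated subgroup $S'$. By Schur's theorem, a finitely generated torsion subgroup of $\mathrm{GL}(\fg)$ is finite. So infinitely many $s\in S'$ act trivially on $\fg$. They act trivially on $G$, which is connected by mixing. Using mixing again, $G$ is trivial.
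\end{proof}

\section{The Locally Compact Case}\label{sec:lc}

\subsection{Compactness}\label{sub:compact}

\begin{theorem}\label{th:compact}
If $S$ is not locally finite, then $M(\phi)$ is compact for every action $\phi$ of $S$ by endomorphisms of a locally compact group. Moreover, $\phi_s(M(\phi))=M(\phi)$ for all $s$.
\end{theorem}

\begin{proof}
We may assume that $G=M(\phi)$. Each $\phi_s$ has dense image, since $\phi_s(G)\supset\phi_{st}(G)$ for all $t\in S$ and the set $sS$ is infinite. The induced action on $G/G_0$ is mixing, so $G/G_0$ is compact by Proposition \ref{pr:td}. Let $C$ be given by Proposition \ref{pr:yamabe}. The compact group $\phi_s(C)$ is normalized by the dense subgroup $\phi_s(G)$. So it is normal, and $\phi_s(C)\subset C$. We thus obtain a mixing action on the Lie group $G/C$, which is compact by Corollary \ref{co:lie}. Hence $G$ is compact, and each $\phi_s$ is surjective.
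\end{proof}

The next proposition places the fibers of any relatively mixing extension inside cosets of $M(\phi)$.

\begin{proposition}\label{pr:difference}
Let $G$ be second countable. Consider a measure preserving action of $\Gamma$ on a standard probability space $(\Omega,P)$ which is mixing relative to $\cF$, and let $\lambda$ be the product over $\cF$. If $\xi:\Omega\to G$ is equivariant, then
\[
\Delta=\xi_1^{-1}\xi_2\in M(\phi)\qquad\lambda\text{-almost everywhere.}
\]
\end{proposition}

\begin{proof}
The map $\Delta$ is equivariant, so its law $\nu$ and the support $Z$ of $\nu$ are invariant. Let $U$ be an open neighborhood of $1$ in $G$, and let $V$ be an open set meeting $Z$. We claim that
\begin{equation}\label{eq:liminf}
\liminf_{\gamma\to\infty}\ \lambda\big(\Delta\in V,\ \Delta\circ\gamma\in U\big)>0 .
\end{equation}

For a Borel set $A\subset G$, write $p_A=E(1_A\circ\xi\,|\,\cF)$. The open set of pairs $(x,y)$ with $x^{-1}y\in V$ is a countable union of open rectangles, and $\nu(V)>0$. So there are open sets $A$ and $B$ such that
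\[
A^{-1}B\subset V\qquad\text{and}\qquad c=\int p_A\,p_B\,dP>0 .
\]
Choose disjoint Borel sets $C_1,\dots,C_k\subset G$, with $C_j^{-1}C_j\subset U$, such that $q=\sum_jp_{C_j}$ satisfies $\int(1-q)\,dP<c/4$. The event in \eqref{eq:liminf} contains the disjoint rectangles
\[
\{\xi\in A,\ \xi\circ\gamma\in C_j\}\times\{\xi\in B,\ \xi\circ\gamma\in C_j\},\qquad j=1,\dots,k .
\]
By relative mixing, as $\gamma\to\infty$, their total measure differs by $o(1)$ from
\[
\int p_A\,p_B\sum_j(p_{C_j}\circ\gamma)^2\,dP
\ \ge\ \frac1k\int p_A\,p_B\,(q\circ\gamma)^2\,dP
\ \ge\ \frac{c}{2k}.
\]
In the last step we used $q^2\ge1-2(1-q)$ and $p_Ap_B\le1$. This proves \eqref{eq:liminf}.

In particular $\nu(U)>0$ for every $U$, so $1\in Z$. Taking $\gamma=s$ in \eqref{eq:liminf}, we get $\nu(V\cap\phi_s^{-1}U)>0$ for almost all $s\in S$. Taking $\gamma=s^{-1}$ and using the invariance of $\lambda$, we get $\nu(U\cap\phi_s^{-1}V)>0$ for almost all $s\in S$. Since sets of positive measure meet $Z$, the set $Z$ is linked to the identity. By Proposition \ref{pr:component}, $Z\subset M(\phi)$.
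\end{proof}

\subsection{Topological Entropy}

\begin{theorem}\label{th:main}
Let $S$ be amenable and not locally finite, and let $\phi$ be an action of $S$ by endomorphisms of a locally compact group $G$. Then $M(\phi)$ is compact and
\[
h(\phi)=h\left(\phi|_{M(\phi)}\right).
\]
In particular, this holds for every endomorphism of every locally compact group.
\end{theorem}

\begin{proof}
By Theorem \ref{th:compact}, we only have to show that $h_\mu(\phi)\le h(\phi|_{M(\phi)})$ for every invariant measure $\mu$.

Suppose first that $G$ is second countable. Let $(\Omega,P,\xi)$ be the natural extension of $\mu$, and take the product over its Pinsker $\sigma$-algebra $\cP$. By Propositions \ref{pr:pinsker} and \ref{pr:difference}, the law $\nu$ of $\Delta=\xi_1^{-1}\xi_2$ is an invariant measure on $M(\phi)$. Since $h(\cP)=0$ and $\xi_2=\xi_1\Delta$, Proposition \ref{pr:ar} and Lemma \ref{le:entropy} give
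\begin{equation}\label{eq:chain}
h_\mu(\phi)=h(\xi\,|\,\cP)=h(\xi_2\,|\,\cF_1)\le h(\Delta\,|\,\cF_1)\le h(\Delta)=h_\nu(\phi).
\end{equation}
This proves the theorem in this case. If $q$ is the projection of $G$ onto its quotient by a closed invariant normal subgroup, the same computation with $q\circ\xi$ and $q\circ\Delta$ gives, for the induced action,
\begin{equation}\label{eq:quotient}
h_{q_*\mu}\le h_{q_*\nu}.
\end{equation}

Now let $G$ be arbitrary. The measure $\mu$ is carried by an open $\sigma$-compact invariant subgroup, whose mixing component lies in $M(\phi)$. So we may assume that $G$ is $\sigma$-compact. Let $\cK$ be the family of invariant compact normal subgroups $K$ such that $G/K$ is second countable, or equivalently such that $K$ is a $G_\delta$ set. This family is closed under countable intersections. By the Kakutani-Kodaira theorem (Theorem 8.7 of \cite{hewitt-ross}), any countable intersection of neighborhoods of $1$ contains a compact normal $G_\delta$ subgroup $K$. It then contains $\bigcap_s\phi_s^{-1}(K)$, which belongs to $\cK$. Hence any countable family of compactly supported continuous functions factors through one of the projections $q_K:G\to G/K$, $K\in\cK$. So every finite Borel partition comes from some $G/K$, up to $\mu$-null sets, and
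\[
h_\mu(\phi)=\sup_{K\in\cK}h_{(q_K)_*\mu}.
\]

Let $M_K\subset G$ be the inverse image of the mixing component of $G/K$, and let $H=\bigcap_{K\in\cK}M_K$. These are compact invariant subgroups. Fix $K\in\cK$. For $L\subset K$ in $\cK$, the group $q_K(M_L)$ is an image of the mixing component of $G/L$, so it is mixing and $M_L\subset M_K$. By compactness, the sets $q_K(M_L)$ decrease to $q_K(H)$. Since $G/K$ is second countable, countably many of them have the same intersection. Therefore
\[
q_K(M_L)=q_K(H)\qquad\text{for some }L\subset K\text{ in }\cK .
\]
Thus $q_K(H)$ is mixing for every $K$. The inverse images of open sets under the maps $q_K$ form a basis of $G$, so $H$ is mixing and $H\subset M(\phi)$. Finally, \eqref{eq:quotient} applied to $G/L\to G/K$ bounds $h_{(q_K)_*\mu}$ by the entropy of the action on $q_K(H)$. This is at most $h(\phi|_H)\le h(\phi|_{M(\phi)})$.
\end{proof}

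\subsection{Consequences for a Single Endomorphism}

If $G$ is a Lie group, then $M(\phi)\subset T(G_\phi)$ by Proposition \ref{pr:torus}. So Theorem \ref{th:main} contains the formulas of \cite{cp:lie,cp:variational,patrao}.

For totally disconnected groups, recall from \cite{willis:endo} that the \emph{scale} $\mathsf{s}(\phi)$ is the minimum of $[U:U\cap\phi^{-1}U]$ over the compact open subgroups $U$, and that $\mathsf{s}(\phi^n)=\mathsf{s}(\phi)^n$. The intersection $\nub(\phi)$ of the minimizing subgroups is a compact subgroup mapped onto itself by $\phi$.

\begin{corollary}
If $\phi$ is an endomorphism of a totally disconnected locally compact group, then $h(\phi)=h(\phi|_{\nub(\phi)})$. If $\phi$ is injective, its Bowen entropy for the left uniformity equals $h(\phi)+\log\mathsf{s}(\phi)$.
\end{corollary}

\begin{proof}
Let $U$ be minimizing and $U_n=\bigcap_{k=0}^n\phi^{-k}U$. Applying $\phi^n$, we see that $[U_n:U_{n+1}]\le\mathsf{s}(\phi)$. So
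\[
\mathsf{s}(\phi^n)\le[U:U\cap\phi^{-n}U]\le[U:U_n]\le\mathsf{s}(\phi)^n,
\]
and $U\cap\phi^{-n}U=U_n$. That is, an orbit which leaves $U$ never returns. If $M(\phi)\not\subset U$, mixing would give $k$ such that the relatively open set $(M(\phi)\cap U)\setminus\phi^{-k}U$ is non-empty, and then a point of this set which is in $U$ at some time $n>k$. Hence $M(\phi)\subset\nub(\phi)$, and the first claim follows from Theorem \ref{th:main}. For injective $\phi$, Bowen's entropy equals $h(\phi|_{\nub(\phi)})+\log\mathsf{s}(\phi)$ by Theorem 1.2 and formula (1.2) of \cite{gbv}.
\end{proof}

We can also say which measures attain the entropy.

\begin{theorem}\label{th:mme}
Let $\phi$ be an endomorphism of a second countable locally compact group, with $h(\phi)<\infty$. An invariant measure $\mu$ satisfies $h_\mu(\phi)=h(\phi)$ if and only if it is invariant under right translations by $M(\phi)$. In particular, $h(\phi)=0$ if and only if $M(\phi)$ is trivial.
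\end{theorem}

\begin{proof}
Let $m$ be the Haar measure of $M=M(\phi)$. Berg's theorem \cite{berg} says that Haar measure is the unique measure of maximal entropy of an ergodic automorphism of finite entropy of a compact metrizable group. The inverse limit of $\phi|_M$ is a topologically mixing automorphism of such a group, so it is ergodic (see Section 1 of \cite{schmidt}). Passing to the inverse limit gives a bijection of invariant measures which preserves entropy. Hence $m$ is the unique invariant measure on $M$ with entropy $h(\phi|_M)=h(\phi)$.

Suppose that $\mu$ is invariant under right translations by $M$. Let $(\Omega,P,\xi)$ and $(\Omega',P',\zeta)$ be the natural extensions of $\mu$ and $m$. On their direct product, the map $\xi\zeta$ is equivariant with law $\mu*m=\mu$. By Lemma \ref{le:entropy}(a),
\[
h_\mu(\phi)\ge h(\xi\zeta\,|\,\cF_1)\ge h(\zeta\,|\,\cF_1)=h_m(\phi)=h(\phi).
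\]

Conversely, if $h_\mu(\phi)=h(\phi)$, then the measure $\nu$ in \eqref{eq:chain} must be $m$. Let $\mu_\omega$ be the conditional law of $\xi$ given $\cP$. Since $\Delta\in M$, almost every $\mu_\omega$ is a left translate of a probability measure $\tau_\omega$ on $M$. For a non-trivial irreducible unitary representation $r$ of $M$, write $r(\tau_\omega)=\int r\,d\tau_\omega$. Then
\[
0=\int r\,d\nu=\iiint r(x^{-1}y)\,d\mu_\omega(x)\,d\mu_\omega(y)\,dP(\omega)=\int r(\tau_\omega)^*\,r(\tau_\omega)\,dP(\omega).
\]
So $r(\tau_\omega)=0$ almost everywhere. There are countably many $r$ up to equivalence, so $\tau_\omega=m$ almost everywhere. Thus $\mu=\int\mu_\omega\,dP$ is invariant under right translations by $M$. For the last claim, take $\mu$ to be the Dirac measure at the identity.
\end{proof}

\section{The Sofic Case}\label{sec:sofic}

In this section $S=\Gamma$ is a countably infinite sofic group, with a fixed sofic approximation $\Sigma=(\sigma_i:\Gamma\to\mathrm{Sym}(d_i))$. Entropy can now increase under factor maps, so we replace \eqref{eq:chain} by a counting argument.

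Let $\Gamma$ act on a compact metric space $(X,\rho)$. For $a,b\in X^d$, put $\rho_2(a,b)^2=\frac1d\sum_j\rho(a_j,b_j)^2$. Let $\sep_\varepsilon$ denote the largest cardinality of a subset whose points are more than $\varepsilon$ apart for $\rho_2$. For a finite non-empty $F\subset\Gamma$ and $\delta>0$, put
\[
\Map_i(X,F,\delta)=\{a\in X^{d_i}:\rho_2(a\circ\sigma_i(\gamma),\gamma a)<\delta\text{ for all }\gamma\in F\}.
\]
Given an invariant measure $\mu$, consider triples $\theta=(F,\delta,O)$, where $O$ is a weak$^*$ neighborhood of $\mu$. Let $\Map_i(\theta)$ consist of the $a\in\Map_i(X,F,\delta)$ whose empirical measure lies in $O$. For a continuous equivariant surjection $\pi:X\to Y$ onto a compact metric space, define
\begin{align*}
h_\Sigma^{\mathrm{top}}(X)&=\sup_\varepsilon\,\inf_{F,\delta}\,\limsup_i\frac1{d_i}\log\sep_\varepsilon\big(\Map_i(X,F,\delta)\big),\\
h_{\Sigma,\mu}(Y:X)&=\sup_\varepsilon\,\inf_{\theta}\,\limsup_i\frac1{d_i}\log\sep_\varepsilon\big(\pi\circ\Map_i(\theta)\big).
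\end{align*}
The sofic entropy $h_{\Sigma,\mu}=h_{\Sigma,\mu}(X:X)$ is an invariant of measure conjugacy, and $h_\Sigma^{\mathrm{top}}(X)=\sup_\mu h_{\Sigma,\mu}$, by \cite{kl:sofic}. So, as before, we put $h_\Sigma(\phi)=\sup_\mu h_{\Sigma,\mu}$ for an action on a second countable locally compact group. The following is due to Hayes (Corollaries 1.2 and 1.3 and Theorem 2.10 of \cite{hayes}).

\begin{proposition}\label{pr:hayes}
Suppose that $h_{\Sigma,\mu}\ne-\infty$. There is an invariant $\sigma$-algebra $\cP$ on $(X,\mu)$, the outer Pinsker $\sigma$-algebra, such that the action is mixing relative to $\cP$, and $h_{\Sigma,\mu}(Y:X)\le0$ whenever $\pi$ is $\cP$-measurable up to null sets.
\end{proposition}

\begin{theorem}\label{th:sofic}
Let $\Gamma$ be a countable sofic group which is not locally finite, and let $\phi$ be an action of $\Gamma$ by automorphisms of a second countable locally compact group $G$. Then $M(\phi)$ is compact and, for every sofic approximation $\Sigma$,
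\[
h_\Sigma(\phi)=h_\Sigma\left(\phi|_{M(\phi)}\right).
\]
\end{theorem}

\begin{proof}
The group $M=M(\phi)$ is compact by Theorem \ref{th:compact}. Let $\mu$ be an invariant measure on $G$ with $h_{\Sigma,\mu}\neq-\infty$. We must show that $h_{\Sigma,\mu}\le h_\Sigma^{\mathrm{top}}(M)$.

Let $X=G\cup\{\infty\}$ and $Y=G/M\cup\{\infty\}$ be the one-point compactifications, with compatible metrics, both denoted by $\rho$. The action of $\Gamma$, the right action of $M$ and the projection $\pi:G\to G/M$ extend continuously to $X$. By Propositions \ref{pr:hayes} and \ref{pr:difference}, $\pi(x)=\pi(y)$ almost everywhere for the product over $\cP$. So the conditional laws of $\pi$ given $\cP$ are Dirac measures, $\pi$ is $\cP$-measurable, and
\begin{equation}\label{eq:outer}
h_{\Sigma,\mu}(Y:X)\le0 .
\end{equation}

Let $R=\{(x,y)\in G\times G:x^{-1}y\in M\}$. Choose a Borel map $D:X\times X\to M$ such that, for $x,y\in G$, the point $D(x,y)$ is a nearest point of $M$ to $x^{-1}y$. At each point of $R$, the map $D$ is continuous and equals $x^{-1}y$.

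Fix $\varepsilon>0$. By the uniform continuity of $X\times M\to X$ and Chebyshev's inequality, there is $\varepsilon'>0$ such that, for all $d$, all $a\in X^d$ and all $c,c'\in M^d$,
\begin{equation}\label{eq:uniform}
\rho_2(c,c')\le\varepsilon'\quad\Longrightarrow\quad\rho_2(ac,ac')\le\varepsilon/3 .
\end{equation}

Now fix $F$ and $\delta$. We claim that there are $\theta$ and $\kappa>0$ such that, for all $i$ and all $a,b\in\Map_i(\theta)$ with $\rho_2(\pi a,\pi b)\le\kappa$, the element $c=D(a,b)$, defined coordinatewise, satisfies
\begin{equation}\label{eq:claim}
c\in\Map_i(M,F,\delta)\qquad\text{and}\qquad\rho_2(b,ac)\le\varepsilon/3 .
\end{equation}
Otherwise, there are counterexamples $(a,b)$ for $\theta_n=(F,1/n,O_n)$ and $\kappa_n=1/n$, where $O_n$ shrinks to $\mu$. For $\gamma\in F$, consider their empirical measures on $X^4$ given by
\[
j\longmapsto\big(a_j,\ b_j,\ a_{\sigma_i(\gamma)j},\ b_{\sigma_i(\gamma)j}\big).
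\]
Any weak$^*$ limit point has its first two marginals equal to $\mu$, and satisfies $\pi x=\pi y$, $x'=\gamma x$ and $y'=\gamma y$ at almost every $(x,y,x',y')$. Since $\mu(G)=1$, it is carried by the set of points $(x,y,\gamma x,\gamma y)$ with $(x,y)\in R$. The bounded functions
\[
\rho\big(D(x',y'),\gamma D(x,y)\big)^2\qquad\text{and}\qquad\rho\big(y,xD(x,y)\big)^2
\]
vanish and are continuous at every point of this set. So their integrals against the empirical measures tend to zero. This gives \eqref{eq:claim} for large $n$, a contradiction.

Let $\tau>0$. By \eqref{eq:outer}, after making $\theta$ more restrictive, we also have
\[
\limsup_i\frac1{d_i}\log\sep_\kappa\big(\pi\circ\Map_i(\theta)\big)\le\tau .
\]
Choose elements $a\in\Map_i(\theta)$ lifting a maximal $\kappa$-separated subset of $\pi\circ\Map_i(\theta)$, and assign each $b\in\Map_i(\theta)$ to one of them with $\rho_2(\pi a,\pi b)\le\kappa$. If $b$ and $b'$ are assigned to the same $a$ and $\rho_2(b,b')>\varepsilon$, then $\rho_2(D(a,b),D(a,b'))>\varepsilon'$, by \eqref{eq:uniform} and \eqref{eq:claim}. Hence
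\[
\sep_\varepsilon\big(\Map_i(\theta)\big)\le\sep_\kappa\big(\pi\circ\Map_i(\theta)\big)\cdot\sep_{\varepsilon'}\big(\Map_i(M,F,\delta)\big).
\]
Take exponential growth rates, and then the infimum over $\tau$, $F$ and $\delta$, on which $\varepsilon'$ does not depend. Since $\varepsilon$ is arbitrary, $h_{\Sigma,\mu}\le h_\Sigma^{\mathrm{top}}(M)$.
\end{proof}

\section{The Locally Finite Case}\label{sec:lf}

We now show that the hypothesis on the acting group cannot be weakened. A locally finite group is amenable, so its sofic entropy agrees with $h$ (see Chapter 10 of \cite{kl:book}). The idea is to recode a Bernoulli shift repeatedly, each time storing its information in rarer symbols from a larger alphabet.

\begin{theorem}\label{th:counter}
Every countably infinite locally finite group $\Gamma$ has an action $\phi$ by automorphisms of a second countable, totally disconnected, locally compact abelian group $G$, such that $h(\phi)=\infty$ and the only non-empty compact invariant subset of $G$ is $\{0\}$.
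\end{theorem}

\begin{proof}
Write $\Gamma$ as the union of finite subgroups $\Gamma_1\subset\Gamma_2\subset\cdots$ with $[\Gamma_{n+1}:\Gamma_n]\ge2^n$. Define finite abelian groups by $A_0=\Z/2\Z$ and $A_n=(A_{n-1})^{\Gamma_{n+1}}$. Let $\Gamma$ act on $A_n^\Gamma$ by $(\gamma y)(t)=y(t\gamma)$, and consider the continuous equivariant homomorphisms
\[
p_n:A_n^\Gamma\to A_{n-1}^\Gamma,\qquad(p_ny)(t)=\sum_{k\in\Gamma_{n+1}}y(k^{-1}t)_k .
\]
Let $X$ be their inverse limit, the compact group of sequences $x=(x_n)_{n\ge0}$ with $p_nx_n=x_{n-1}$. For $m\ge1$, put
\[
U_m=\{x\in X:\ x_n|_{\Gamma_n}=0\text{ for all }n\ge m\}.
\]
Each $U_m$ is a compact subgroup of $X$, and is open in $U_{m+1}$. We give $G=\bigcup_mU_m$ the group topology in which the $U_m$ are compact open subgroups. An element $\gamma\in\Gamma$ preserves $U_m$ as soon as $\gamma\in\Gamma_m$, so it acts on $G$ by an automorphism $\phi_\gamma$.

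A compact invariant subset of $G$ lies in some $U_m$. If $x$ belongs to it, then $x_n(\gamma)=(\gamma x_n)(1)=0$ for all $\gamma\in\Gamma$ and $n\ge m$. Hence $x=0$.

Fix $m$. We construct a random element of $X$. Let $x_m$ have the uniform Bernoulli law on $A_m^\Gamma$; this determines $x_n$ for $n<m$. For $n>m$, form a set $D_n\subset\Gamma$ by choosing one point uniformly from each coset $\Gamma_{n+1}t$, all the choices being independent of each other and of $x_m$. Define recursively
\[
x_n(t)=
\begin{cases}
\big(x_{n-1}(kt)\big)_{k\in\Gamma_{n+1}}&\text{if }t\in D_n,\\
0&\text{otherwise.}
\end{cases}
\]
For each $t$, exactly one $k\in\Gamma_{n+1}$ has $k^{-1}t\in D_n$, so $p_nx_n=x_{n-1}$. The law of $D_n$ is invariant under right translations and the construction commutes with them, so the law $\mu$ of $x$ is $\Gamma$-invariant.

If $x_n|_{\Gamma_n}\ne0$ and $n>m$, then $D_n$ meets $\Gamma_n$, which has probability at most $2^{-n}$. By the Borel-Cantelli lemma, $\mu(G)=1$. The topologies of $G$ and $X$ agree on each $U_l$, so $\mu$ is an invariant measure on $G$. It has the uniform Bernoulli shift on $A_m^\Gamma$ as a factor. Therefore $h(\phi)\ge\log|A_m|$, for every $m$.
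\end{proof}

\section{Remarks on Principal Bundles}\label{sec:bundles}

By Theorem 19 of \cite{bowen}, the entropy of a map of a compact principal bundle is the sum of the entropies on the base and on the structure group. The last section of \cite{cp:lie} proposes an extension of this to locally compact bundles. It is recorded as an open question in \cite{patrao}, where one inequality is obtained for proper maps and compact structure groups. The argument in \eqref{eq:chain} gives the exact formula.

\begin{theorem}\label{th:bundle}
Let $\pi:X\to Y$ be a principal $G$-bundle, with $X$, $Y$ and $G$ locally compact and second countable. Let $S$ be amenable, and let $T$ be an action of $S$ by continuous maps of $X$, such that $T_s(xg)=T_s(x)\phi_s(g)$. Denote by $\psi$ the induced action on $Y$. If $T$ has an invariant measure, then
\[
h(T)=h(\phi)+\sup_\mu h_{\pi_*\mu}(\psi),
\]
where $\mu$ runs over the $T$-invariant measures. In particular $h(T)\le h(\phi)+h(\psi)$, with equality if $G$ is compact.
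\end{theorem}

\begin{proof}
Let $(\Omega,P,\xi)$ be the natural extension of a $T$-invariant measure $\mu$, and let $\cF$ be the invariant $\sigma$-algebra generated by $\pi\circ\xi$. Then $h(\cF)=h_{\pi_*\mu}(\psi)$. For the product over $\cF$, we have $\pi\circ\xi_1=\pi\circ\xi_2$. So $\xi_2=\xi_1\Delta$ for a unique map $\Delta$ with values in $G$, which is measurable and equivariant. By Proposition \ref{pr:ar} and Lemma \ref{le:entropy},
\[
h_\mu(T)=h(\cF)+h(\xi_2\,|\,\cF_1)\le h(\cF)+h(\Delta)\le h_{\pi_*\mu}(\psi)+h(\phi).
\]

For the other inequality, let $(\Omega',P',\zeta)$ be the natural extension of a $\phi$-invariant measure $\nu$. On the direct product $\Omega\times\Omega'$, the map $\xi\zeta$ is equivariant and has the same projection to $Y$ as $\xi$. Moreover, $\zeta$ is determined by $\xi$ and $\xi\zeta$. Since $\cF\subset\cF_1$,
\[
h(T)\ge h(\xi\zeta)=h(\cF)+h(\xi\zeta\,|\,\cF)\ge h(\cF)+h(\zeta\,|\,\cF_1)=h_{\pi_*\mu}(\psi)+h_\nu(\phi).
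\]
If $G$ is compact, then $\pi$ is proper and every $\psi$-invariant measure lifts.
\end{proof}

For non-compact $G$, the inequality $h(T)\le h(\phi)+h(\psi)$ can be strict. Take $G=\R$, $X=(\R/\Z)\times\R$ and $T(y,t)=(2y,\ t+\sin^2\pi y)$. The recurrent points are the fixed points $(0,t)$, so $h(T)=0$, whereas $h(\psi)=\log2$.

When $Y$ is a point, Theorems \ref{th:main} and \ref{th:bundle} extend \eqref{eq:main} to affine maps. If a map $T(x)=a\,\phi(x)$ of a second countable locally compact group has an invariant measure, then $h(T)=h(\phi|_{M(\phi)})$.

\end{document}
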